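\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wrt}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\magn}[1]{\lVert#1\rVert}
\newcommand{\hs}[1]{\lVert#1\rVert_{\mathrm{HS}}}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Corollary \ref{cor:intro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Pseudospectra of Random Compressions by Counting Preimages}
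\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\in\C^{n\times n}$, and let the columns of $Q$ be an orthonormal basis of a Haar
random subspace of dimension $\ell\le(n-3)/2$. We give a short proof that the
$\eps$-pseudospectrum of $Q^*AQ$ has expected area
$O\big(n^2\ell^4\eps^2\log(2+\magn A/\eps)\big)$, with no assumption on $A$.
This implies all five bounds in the main theorem of Shah (2025), and it raises his
exponents $6/5$ and $4/3$ to the optimal value $2$. The proof rests on the change of
variables formula in the plane and on the fact that two distinct circles meet at most twice.
\end{abstract}

\section{Introduction}
The $\eps$-pseudospectrum of a square matrix $M$ is the region
\[\Lambda_\eps(M)=\{z\in\C:\smin(z-M)\le\eps\}\]
that its eigenvalues can reach under perturbations of norm at most $\eps$. Its area is
always at least $\pi\eps^2$. For an $\ell\times\ell$ Jordan block and small $\eps$, the area
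has order $\eps^{2/\ell}$ \cite{TE}.

Fix $A\in\C^{n\times n}$. Throughout, the columns of $Q\in\C^{n\times\ell}$ are an orthonormal
basis of a Haar random $\ell$-dimensional subspace $V\subset\C^n$. Shah \cite{Shah} showed
that the compression $Q^*AQ$ is far from the Jordan block behavior. His main theorem
\cite[Theorem 6.4]{Shah} gives five bounds on $\E\area\Lambda_\eps(Q^*AQ)$ for
$\ell\le n/2-7.5$. He summarizes them using three conditions on $A$ and its numerical range
$W(A)$:
\begin{enumerate}[(a)]
\item the diameter of $W(A)$ is at most $\poly(n)$,
\item the inradius of $W(A)$ is at least $1/\poly(n)$,
\item $\sigma_{\ell+8}(z-A)\ge1/\poly(n)$ for every $z\in\C$.
\end{enumerate}
The expected area is then at most $\poly(n)\log^2(1/\eps)\,\eps^\beta$, with $\beta=6/5$ under
(a), $\beta=4/3$ under (a) and (b), and $\beta=2$ under (a) and (c).

We prove one unconditional estimate, Theorem \ref{thm:main}, and deduce the five bounds
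from it in Theorem \ref{thm:shah}. In the language above, the estimate reads as follows.

\begin{corollary}\label{cor:intro}
Let $\ell\le(n-3)/2$ and $0<\eps\le1/2$. Under \textup{(a)},
\[\E\area\Lambda_\eps(Q^*AQ)\le\poly(n)\log(1/\eps)\,\eps^2.\]
Under \textup{(a)} and \textup{(c)}, the factor $\log(1/\eps)$ can be dropped.
\end{corollary}
Under (a) alone the logarithm is necessary; see Remark \ref{rem:sharp}.

\subsection{Motivation}
Rayleigh--Ritz methods approximate eigenvalues of $A$ by those of a compression, and
\cite{Shah} proposes the Haar distribution as a first model for their stability. The proof
there is long. It passes through a net, a first order tail bound, the Radon inversion formula
for the numerical measure \cite{GS}, Hilbert transforms of $B$-splines, and the inradius of
the numerical range of a random Schur complement. Our aim is to find a direct reason for the
theorem. None of these ingredients is used below.

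\subsection{Related work}
\paragraph{Least singular values.}
Expected pseudospectral areas are usually estimated by bounding $\Pr(\smin(z-M)\le\eps)$ for
each $z$ and integrating, as in \cite{BKMS} for Gaussian perturbations. This is also the route
of \cite{Shah}, the only earlier treatment of Haar compressions that we know. We keep two of
its ideas. One is to freeze all but one column of $Q$ \cite[Lemma 2.2]{Shah}. The other is to
integrate over $z$ with the help of a lower bound on the singular values of shifts
\cite[Lemma 6.2]{Shah}, which we reprove as Lemma \ref{lem:shift}.

\paragraph{Volume bounds from degree bounds.}
Estimating the probability of ill-conditioning from the degree of an algebraic set is the method
of Demmel \cite{Demmel} and of B\"urgisser, Cucker and Lotz \cite{BCL}. For Hermitian operators,
level sets of resolvent entries are classically measured with Boole's identity and rank one
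averaging \cite{AW}. Koutis \cite{Koutis} expresses pseudospectral area through the coarea
formula. Lemma \ref{lem:count} is an elementary argument in the same spirit.

\paragraph{Random subspaces.}
Lemma \ref{lem:tau} is a standard Gaussian computation, familiar from the analysis of the
randomized range finder \cite{HMT}. We include its proof.

\subsection{Technical overview}
A bound of order $\eps^2$ on $\Pr(z\in\Lambda_\eps(Q^*AQ))$ is false in general, as Hermitian
$A$ and real $z$ show. Most of the work in \cite{Shah} goes into measuring the distance from
this obstruction. We avoid it by splitting the pseudospectrum in two, according to whether the
resolvent $G=(z-Q^*AQ)^{-1}$ satisfies
\[\magn{G^2}\ge\tfrac12\magn G^2\qquad\text{or}\qquad\magn{G^2}\le\tfrac12\magn G^2.\]
One principle handles both parts: a map of the plane that takes each value a bounded number of
times can have a large Jacobian only on a small set.

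Section \ref{sec:count} states the principle and applies it to $G$ as a function of $z$. The
derivative is $-G^2$, so the first part has area $O(\ell^3\eps^2)$ for \emph{every} $Q$. The
Hermitian obstruction lies entirely in this part.

Section \ref{sec:rotate} fixes $z$ and applies the principle to $G$ as one column of $Q$ rotates
in a two-dimensional subspace. The Jacobian is now a difference of two terms. On the second part,
the top left and right singular vectors of $G$ point in different directions, and this keeps the
two terms from cancelling.

Section \ref{sec:tail} concludes that $z$ lies in the second part with probability
$O(n^2\ell^4\eps^2/\sigma_{\ell+2}(z-A)^2)$. Section \ref{sec:area} integrates this over $z$.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation}&\textbf{Meaning}\\
\hline
$\magn\cdot$, $\hs\cdot$&Euclidean or operator norm, Hilbert--Schmidt norm\\
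$\sigma_1\ge\sigma_2\ge\cdots$&Singular values; $\smin$ is the last one\\
$W(A)$&$\{x^*Ax:\magn x=1\}$, a compact convex set\\
$\partial$, $\bar\partial$&Wirtinger derivatives $\partial/\partial w$, $\partial/\partial\bar w$\\
$\mathrm dz$, $\mathrm dw$, $\mathrm dt$&Area measure on $\C$\\
\hline
\end{tabular}
\end{center}

\section{Counting preimages}\label{sec:count}
This section proves the counting principle and disposes of the first part of the pseudospectrum.
For a smooth scalar or matrix function $F$ on an open set $D\subset\C$, put
\[J_F=\hs{\partial F}^2-\hs{\bar\partial F}^2.\]
For a scalar function this is the Jacobian determinant of a map of the real plane. For a matrix
function it is the sum of the Jacobians of the entries.

\begin{fact}[Change of variables, {\cite[Section 3.3]{EG}}]\label{fact:area}
For smooth $f:D\to\C$ and Borel $\varphi:\C\to[0,\infty)$,
\[\int_D\varphi(f(w))\,\abs{J_f(w)}\wrt w
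=\int_\C\varphi(t)\cdot\#\{w\in D:f(w)=t,\ J_f(w)\ne0\}\wrt t.\]
\end{fact}

\begin{lemma}[Counting principle]\label{lem:count}
Let $F:D\to\C^{m\times m}$ be smooth. Suppose that every level set of every entry of $F$ has at
most $d$ isolated points. Then
\[\int_{\{\magn F\ge1/\eps\}}\frac{\abs{J_F}}{\magn F^4}\wrt w\le4\pi dm^2\eps^2.\]
\end{lemma}
\begin{proof}
Let $f$ be an entry. A point where $J_f\neq0$ is isolated in its level set, by the inverse function
theorem. So Fact \ref{fact:area} gives
\[\int_D\frac{\abs{J_f}}{(\eps^{-2}+\abs f^2)^2}\wrt w
\le d\int_\C\frac{\mathrm dt}{(\eps^{-2}+\abs t^2)^2}=\pi d\eps^2.\]
Where $\magn F\ge1/\eps$, the denominator on the left is at most $4\magn F^4$. Sum over the $m^2$
entries.
\end{proof}

\begin{proposition}\label{prop:first}
Let $M\in\C^{\ell\times\ell}$, and let $F(z)=(z-M)^{-1}$ off the spectrum of $M$. Then
\[\area\big\{z:\magn{F(z)}\ge1/\eps,\ \magn{F(z)^2}\ge\tfrac12\magn{F(z)}^2\big\}
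\le16\pi\ell^3\eps^2.\]
\end{proposition}
\begin{proof}
By Cramer's rule the entries of $F$ are rational functions of degree at most $\ell$. Each is constant
or takes every value at most $\ell$ times, so Lemma \ref{lem:count} applies with $d=m=\ell$. We have
$\partial F=-F^2$ and $\bar\partial F=0$, so $J_F=\hs{F^2}^2\ge\frac14\magn F^4$ on the given set.
\end{proof}

\section{Rotating one column}\label{sec:rotate}
This section bounds the Jacobian with respect to the subspace, first from above and then from below.
Here and in Section \ref{sec:tail}, we assume $n\ge2\ell+3$ and fix $B\in\C^{n\times n}$, which will
later be $z-A$.

Let the columns of $X$ be any basis of $V$. Call $V$ \emph{regular} if $X^*BX$ is invertible, and in
that case put
\[G=X(X^*BX)^{-1}X^*,\qquad P=I-GB,\qquad P'=I-G^*B^*.\]
These do not depend on the basis. Taking $X=Q$ shows that $G$ is $(Q^*BQ)^{-1}$, viewed as an operator
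on $V$ and extended by zero on $V^\perp$. Since $PX=P'X=0$, both $P$ and $P'$ vanish on $V$.

Realize $V$ as the span of the first $\ell$ columns of a Haar unitary matrix $[u_1,\dots,u_n]$, and set
\[q=u_\ell,\qquad p=u_{\ell+1},\qquad V_-=\spn(u_1,\dots,u_{\ell-1}),\qquad
V_+=\spn(u_1,\dots,u_{\ell+1}).\]
By unitary invariance, $(q,p)$ has two conditional descriptions. Given $V_-$ and $V_+$, it is a uniform
orthonormal basis of $V_+\cap V_-^\perp$. Given $V$, it is a pair of independent uniform unit vectors in
$V$ and $V^\perp$. We use one description in each of the next two lemmas. For regular $V$ define
\[J=\magn{Pp}^2\magn{G^*q}^2-\magn{P'p}^2\magn{Gq}^2.\]
Let $Y=\abs J/\magn G^4$ if $V$ is regular and $\magn G\ge1/\eps$, and let $Y=0$ otherwise.

\begin{lemma}[Upper bound on the Jacobian]\label{lem:upper}
$\E[Y\mid V_-,V_+]\le8(\ell+1)^2\eps^2$.
\end{lemma}
\begin{proof}
Fix orthonormal bases $Q_-$ of $V_-$ and $(q_0,p_0)$ of $V_+\cap V_-^\perp$. Up to phases, which do not
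affect $J$, we can write
\[q=\frac{q_0+wp_0}\nu,\qquad p=\frac{p_0-\bar wq_0}\nu,\qquad\nu=\sqrt{1+\abs w^2}.\]
Here $w$ is distributed as a ratio of two independent standard complex Gaussians, so it has density
$1/(\pi\nu^4)$. Use the basis $X=[Q_-,\ q_0+wp_0]$ of $V$, and regard $G$ as a function of $w$ on the
open set $D$ where $V$ is regular.

We have $\partial(X^*)=0$ and $\partial X=p_0e_\ell^*=p_0q^*X/\nu$. Also $Pp_0=Pp/\nu$, because
$p_0=(p+\bar wq)/\nu$ and $Pq=0$. The product rule therefore gives
\[\partial G=P\,(\partial X)\,(X^*BX)^{-1}X^*=\nu^{-2}\,Pp\,q^*G.\]
The same computation for $B^*$ gives $(\bar\partial G)^*=\partial(G^*)=\nu^{-2}P'p\,q^*G^*$. Hence
$J_G=J/\nu^4$, and
\begin{equation}\label{eq:chart}
\E[Y\mid V_-,V_+]=\frac1\pi\int_{\{w\in D:\,\magn G\ge1/\eps\}}\frac{\abs{J_G}}{\magn G^4}\wrt w.
\end{equation}

Next we count preimages. For fixed vectors $a,b$ and $t\in\C$, the equation $a^*Gb=t$ is equivalent on
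$D$ to
\[\det\begin{bmatrix}X^*BX&X^*b\\a^*X&t\end{bmatrix}=0.\]
In this matrix $w$ occurs only in column $\ell$ and $\bar w$ only in row $\ell$, each to the first power.
So the determinant has the form $\alpha_0+\alpha_1w+\alpha_2\bar w+\alpha_3\abs w^2$. The zero sets of its
real and imaginary parts are each a circle, a line, a point, empty, or all of $\C$. Their intersection
thus has at most two points, or is a circle, a line or $\C$. In every case, its part in the open set $D$
has at most two isolated points.

For all $w\in D$, the operator $G$ has range in $V_+$ and vanishes on $V_+^\perp$. So it is an
$(\ell+1)\times(\ell+1)$ matrix in a fixed orthonormal basis of $V_+$. Apply Lemma \ref{lem:count} to
\eqref{eq:chart} with $d=2$ and $m=\ell+1$.
\end{proof}

For a subspace $S$, write $\tau(S)=\min\{\magn{Bv}:v\in S,\ \magn v=1\}$.

\begin{lemma}[Lower bound on the Jacobian]\label{lem:lower}
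If $V$ is regular and $\magn{G^2}\le\frac12\magn G^2$, then
\[\E\big[\abs J\bigm|V\big]\ge\frac{\tau(V)^2\magn G^4}{6n\ell}.\]
\end{lemma}
\begin{proof}
Condition on $V$. Put $h=\hs P^2$, $h'=\hs{P'}^2$, and $H=hGG^*-h'G^*G$, a Hermitian operator on $V$.
Since $P$ and $P'$ vanish on $V$, the average of $J$ over $p$ is $q^*Hq/(n-\ell)$. Thus
$\E\abs J\ge\E\abs{q^*Hq}/n$.

Let $\lambda_1,\dots,\lambda_\ell$ be the eigenvalues of $H$, with $\abs{\lambda_1}=\magn H$. Writing $q$ as
the direction of a standard complex Gaussian vector gives
$\ell\,\E\abs{q^*Hq}=\E\abs{\sum_i\lambda_i\xi_i}$, where the $\xi_i$ are independent exponential variables
of mean $1$. If $\xi_1'$ is an independent copy of $\xi_1$, then
$2\E\abs{\xi_1-c}\ge\E\abs{\xi_1-\xi_1'}=1$ for every constant $c$. Conditioning on
$\xi_2,\dots,\xi_\ell$, we obtain
\begin{equation}\label{eq:H}
\E\abs J\ge\frac{\magn H}{2n\ell}.
\end{equation}

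Let $\gamma=\magn G$, and take unit vectors with $Gy=\gamma x$ and $G^*x=\gamma y$. Then
$\magn{Gx}=\magn{G^2y}/\gamma\le\gamma/2$, and likewise $\magn{G^*y}\le\gamma/2$. Therefore
\[2\magn H\ge x^*Hx-y^*Hy\ge\big(h-\tfrac14h'\big)\gamma^2+\big(h'-\tfrac14h\big)\gamma^2
\ge\tfrac34h'\gamma^2.\]
Finally, $\tr(BG)=\ell$ and $G$ has range $V$, so
\[h'=\hs{I-BG}^2=n-2\ell+\hs{BG}^2\ge\tau(V)^2\gamma^2.\]
Hence $\magn H\ge\frac38\tau(V)^2\gamma^4$, and \eqref{eq:H} finishes the proof.
\end{proof}

\section{Least singular value}\label{sec:tail}
We now compare the two Jacobian bounds. The result is a tail bound for $\smin(Q^*BQ)=1/\magn G$ in the
case that Proposition \ref{prop:first} leaves open. First we need a moment of $\tau$.

\begin{lemma}\label{lem:tau}
If $S\subset\C^n$ is a Haar random subspace of dimension $m$, $1\le m<n$, and $\sigma_{m+1}(B)>0$, then
$\E\tau(S)^{-2}\le nm/\sigma_{m+1}(B)^2$.
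\end{lemma}
\begin{proof}
Work in a basis of right singular vectors of $B$, and let $S$ be the column space of an $n\times m$
standard complex Gaussian matrix. Let $Z_1$ be its first $m+1$ rows and $Z_2$ the others. Each
$v=(v_1,v_2)\in S$ satisfies $\magn{Bv}\ge\sigma_{m+1}(B)\magn{v_1}$ and $v_2=Z_2Z_1^+v_1$, where $Z_1^+$ is
the pseudoinverse. So
\[\sigma_{m+1}(B)^2\,\E\tau(S)^{-2}\le1+\E\hs{Z_2Z_1^+}^2=1+(n-m-1)\E\tr\big((Z_1^*Z_1)^{-1}\big).\]
A diagonal entry of $(Z_1^*Z_1)^{-1}$ is the reciprocal of the squared distance from a column of $Z_1$ to
the span of the other columns. That span has codimension two, so the squared distance has density
$xe^{-x}$ on $(0,\infty)$, and its reciprocal has mean $1$. The right side equals $1+(n-m-1)m\le nm$.
\end{proof}

\begin{proposition}\label{prop:second}
Let $\mathcal E$ be the event that $V$ is regular, $\magn G\ge1/\eps$, and $\magn{G^2}\le\frac12\magn G^2$.
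If $\sigma_{\ell+2}(B)>0$, then
\[\Pr(\mathcal E)\le\frac{384\,n^2\ell^4\eps^2}{\sigma_{\ell+2}(B)^2}.\]
\end{proposition}
\begin{proof}
Almost surely $\tau(V)\ge\tau(V_+)>0$. Lemma \ref{lem:lower} gives
$\mathbf 1_{\mathcal E}\le6n\ell\,\tau(V)^{-2}\E[Y\mid V]$. Take expectations, and then use Lemmas
\ref{lem:upper} and \ref{lem:tau}:
\[\Pr(\mathcal E)\le6n\ell\,\E\big[\tau(V_+)^{-2}Y\big]
\le48n\ell(\ell+1)^2\eps^2\,\E\tau(V_+)^{-2}
\le\frac{48n^2\ell(\ell+1)^3\eps^2}{\sigma_{\ell+2}(B)^2}.\]
Now use $\ell+1\le2\ell$.
\end{proof}

\section{Pseudospectral area}\label{sec:area}
It remains to integrate over $z$. Fix $A\in\C^{n\times n}$ and $\eps>0$. As in \cite{Shah}, let $R$ and $r$
be the diameter and inradius of $\Omega=W(A)+\{z:\abs z\le\eps\}$, and let
\[s_k=\min_{z\in\C}\sigma_k(z-A),\]
with the minimum attained at $z_k$. We will use that
\begin{equation}\label{eq:basic}
\Lambda_\eps(Q^*AQ)\subset\Omega,\qquad\eps\le r\le R,\qquad s_k\le R.
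\end{equation}
For the inclusion, a unit vector $x$ with $\magn{(z-Q^*AQ)x}\le\eps$ has $\abs{z-(Qx)^*A(Qx)}\le\eps$. For the
last inequality, write $A=H_1+iH_2$ with $H_1,H_2$ Hermitian. The spectrum of each lies in an interval of
length $R$, so $\magn{z-A}\le R/2+R/2$ for a suitable $z$.

\begin{lemma}[{\cite[Lemma 6.2]{Shah}}]\label{lem:shift}
If $2k\le n+1$, then $\abs{z-z_k}\le2\sigma_k(z-A)$ for all $z\in\C$.
\end{lemma}
\begin{proof}
Any $n\times n$ matrix has norm at most its $k$th singular value on some subspace of dimension $n-k+1$.
The subspaces for $z-A$ and $z_k-A$ share a unit vector $v$. So
\[\abs{z-z_k}=\magn{(z-A)v-(z_k-A)v}\le\sigma_k(z-A)+s_k\le2\sigma_k(z-A).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le\ell\le(n-3)/2$ and $K=4000\,n^2\ell^4$. For every $A\in\C^{n\times n}$ and $\eps>0$,
\[\E\area\Lambda_\eps(Q^*AQ)\le\pi K\eps^2\log\frac{eR}{\max(\eps,s_{\ell+2})}.\]
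\end{theorem}
\begin{proof}
Put $k=\ell+2$ and $\rho=\max(\eps,s_k)\le R$. Let $\mathcal E_z$ be the event of Proposition
\ref{prop:second} for $B=z-A$. Apart from the eigenvalues, each $z\in\Lambda_\eps(Q^*AQ)$ either lies in
the set of Proposition \ref{prop:first} with $M=Q^*AQ$, or is a point for which $\mathcal E_z$ occurs. By
Fubini's theorem,
\[\E\area\Lambda_\eps(Q^*AQ)\le16\pi\ell^3\eps^2+\int_\Omega\Pr(\mathcal E_z)\wrt z.\]
Proposition \ref{prop:second}, the bound $\Pr(\mathcal E_z)\le1$, and Lemma \ref{lem:shift} give
\[\Pr(\mathcal E_z)\le\frac{384\,n^2\ell^4\eps^2}{\max(\eps,\sigma_k(z-A))^2}
\le\frac{1920\,n^2\ell^4\eps^2}{\rho^2+\abs{z-z_k}^2}.\]
The right side decreases with $\abs{z-z_k}$, and $\area\Omega\le\pi R^2$. So its integral over $\Omega$ is at
most its integral over the disk of radius $R$ about $z_k$, which is
\[1920\pi n^2\ell^4\eps^2\log(1+R^2/\rho^2)\le3840\pi n^2\ell^4\eps^2\log(eR/\rho).\]
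Adding $16\pi\ell^3\eps^2$ gives the result, since $\log(eR/\rho)\ge1$.
\end{proof}

We now recover Shah's theorem. It is stated with constants $c_1=24\ell^3(n-1)$,
$c_2=O(n^{5.5}\ell^{2.5})$ and $c_3=O(n\ell^3)$. We obtain it with the same $c_1$ and the explicit values
$c_2=K$ and $c_3=16n\ell^3$, which are within those orders.

\begin{theorem}[{\cite[Theorem 6.4]{Shah}}]\label{thm:shah}
Let $\ell\le n/2-7.5$ and $s=s_{\ell+8}$, and put
\[L_1=\log\frac{2ec_3R^2}{\eps s},\qquad L_2=\log\frac{2ec_3R^{4/3}r^{1/3}}{c_2^{1/3}\eps^{5/3}}.\]
Then $\E\area\Lambda_\eps(Q^*AQ)$ is at most each of the following, the first two being infinite if $s=0$:
\begin{enumerate}
\item $4\pi c_2L_1^2\,R^2s^{-2}\,\eps^2$,
\item $4\pi c_2L_1^2\,R^2(sr)^{-1}\,\eps^2$,
\item $4\pi c_2^{1/3}L_2^2\,(Rr)^{2/3}\,\eps^{2/3}$,
\item $4\pi c_2^{2/3}L_2^2\,R^{4/3}r^{-2/3}\,\eps^{4/3}$,
\item $25(c_1c_2)^{2/5}\log(nR/\eps)\,R^{4/5}\,\eps^{6/5}$.
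\end{enumerate}
\end{theorem}
\begin{proof}
Let $L=\log(eR/\eps)\ge1$. By \eqref{eq:basic} and $c_3\ge K^{1/3}$, each of $L_1$, $L_2$ and
$\log(nR/\eps)$ is at least $L$. Theorem \ref{thm:main} bounds the expected area by $\pi KL\eps^2$. This
gives items 1 and 2, because $r,s\le R$.

A planar convex body has area at most its inradius times its perimeter, and perimeter at most $\pi$ times
its diameter. So the expected area is also at most $\area\Omega\le\pi Rr$. Taking a weighted geometric mean
of the two bounds,
\[\E\area\Lambda_\eps(Q^*AQ)\le\pi(KL\eps^2)^\theta(Rr)^{1-\theta}\qquad(0\le\theta\le1).\]
The choices $\theta=1/3$, $2/3$ and $3/5$, together with $r\le R$ and $L\ge1$, give items 3, 4 and 5. For
item 5, note that $c_1\ge12n\ell^3$. Thus $K\le32c_1^2$ and $\pi K^{3/5}\le2\pi(c_1K)^{2/5}$.
\end{proof}

\begin{remark}
The bounds do not depend on our small choice of constants. Items 1, 2 and 5 increase with $c_2$ and $c_3$.
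For large $c_2$ the logarithm $L_2$ can vanish, so in items 3 and 4 it must then be read as
$L_2^+=\max(1,L_2)$. With this reading they hold for every $c_2=uK$, $u\ge1$, and every $c_3\ge16n\ell^3$.
Indeed $L\le L_2^++\log u\le uL_2^+$, so $KL\le c_2L_2^+$.
\end{remark}

\begin{restated}
Let $\ell\le(n-3)/2$ and $0<\eps\le1/2$. Then $\E\area\Lambda_\eps(Q^*AQ)$ is at most
$\poly(n)\log(1/\eps)\,\eps^2$ under \textup{(a)}, and at most $\poly(n)\,\eps^2$ under \textup{(a)} and
\textup{(c)}.
\end{restated}
\begin{proof}
Condition (a) gives $R\le\poly(n)$, and (c) gives $s_{\ell+2}\ge1/\poly(n)$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}[The logarithm is needed]\label{rem:sharp}
Fix $\ell\ge2$ and $n\ge2\ell+3$, and let $A=e_1e_2^*$. Then $Q^*AQ=uv^*$ with $u=Q^*e_1$ and $v=Q^*e_2$. The
$(1,2)$ entry of its resolvent is $u_1\bar v_2/(z(z-\lambda))$, where $\lambda=v^*u$. Take $Q$ to be the first
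$\ell$ columns of a Haar unitary. Its first two rows $Z=[u,v]^*$ have the standard density of a corner,
proportional to $\det(I-ZZ^*)^{n-\ell-2}$ on $\magn Z<1$. This is bounded below near $(u,v)=(e_1/2,e_2/2)$,
where $\lambda$ vanishes and has surjective differential. So there are $c,\delta>0$, depending on $n$ and
$\ell$, with
\[\Pr\big(\abs{u_1v_2}\ge\tfrac18,\ \abs{z-\lambda}\le\eta\big)\ge c\eta^2
\qquad\text{whenever }\abs z\le\delta\text{ and }0<\eta\le\delta.\]
Taking $\eta=\eps/(8\abs z)$ gives $\Pr(z\in\Lambda_\eps(Q^*AQ))\ge c\eps^2/(64\abs z^2)$ for
$\eps/(8\delta)\le\abs z\le\delta$. Integrating over this annulus, the expected area is at least a constant
times $\eps^2\log(1/\eps)$ for small $\eps$.
\end{remark}

\begin{thebibliography}{BKMS21}
\bibitem[AW15]{AW} M.~Aizenman and S.~Warzel.
\emph{Random Operators: Disorder Effects on Quantum Spectra and Dynamics}.
American Mathematical Society, 2015.

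\bibitem[BCL08]{BCL} P.~B\"urgisser, F.~Cucker, and M.~Lotz.
The probability that a slightly perturbed numerical analysis problem is difficult.
\emph{Math. Comp.} 77:1559--1583, 2008.

\bibitem[BKMS21]{BKMS} J.~Banks, A.~Kulkarni, S.~Mukherjee, and N.~Srivastava.
Gaussian regularization of the pseudospectrum and Davies' conjecture.
\emph{Comm. Pure Appl. Math.} 74, 2021. arXiv:1906.11819.

\bibitem[Dem88]{Demmel} J.~Demmel.
The probability that a numerical analysis problem is difficult.
\emph{Math. Comp.} 50:449--480, 1988.

\bibitem[EG92]{EG} L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem[GS12]{GS} T.~Gallay and D.~Serre.
Numerical measure of a complex matrix.
\emph{Comm. Pure Appl. Math.} 65:287--336, 2012.

\bibitem[HMT11]{HMT} N.~Halko, P.-G. Martinsson, and J.~A. Tropp.
Finding structure with randomness: probabilistic algorithms for constructing approximate matrix
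decompositions. \emph{SIAM Review} 53:217--288, 2011.

\bibitem[Kou07]{Koutis} I.~Koutis.
Spectrum through pseudospectrum. arXiv:math/0701368, 2007.

\bibitem[Sha25]{Shah} R.~Shah.
The pseudospectrum of random compressions of matrices. arXiv:2501.01418, 2025.

\bibitem[TE05]{TE} L.~N. Trefethen and M.~Embree.
\emph{Spectra and Pseudospectra}. Princeton University Press, 2005.
\end{thebibliography}

\end{document}
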